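\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\DeclareMathOperator{\vol}{vol}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Endpoint Maximal Inequalities on Affine Buildings]{Endpoint Maximal Inequalities for Spherical Averages on Affine Buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study maximal operators formed from averages over spheres of prescribed vector radius in a thick regular affine building of dimension $r$. We prove that the supremum over all radii is of weak type $L(\log L)^{r-1}$ and that this is optimal. More generally, for each $s\geq 0$ we determine the sets of radii which give weak type $L(\log L)^s$. We also show that the centred Hardy--Littlewood operator is of weak type $(1,1)$ for the balls of every norm on the model apartment. No group action is assumed.
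\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $T$ be the tree in which every vertex has $q+1\geq 3$ neighbours, and let $A_nf(x)$ be the mean of a function $f$ over the sphere of radius $n$ about $x$. Although $T$ is far from doubling, one has
\begin{equation}\label{eq:tree}
\#\Big\{x : \sup_{n\geq 0} A_n|f|(x)>t\Big\}\leq \frac{C}{t}\sum_x |f(x)|.
\end{equation}
This was proved by Cowling, Meda and Setti \cite{CMS} and by Naor and Tao \cite{NT}, who obtain a constant independent of $q$. It also follows from an earlier estimate of Rochberg and Taibleson for the Green operator \cite{RT}.

A tree is an affine building of dimension one. In dimension $r$ the radius of a sphere is a dominant coweight $\lambda$, so the spherical averages $A_\lambda$ form an $r$-parameter family. On a Bruhat--Tits building they are the normalized spherical Hecke operators. For $1<p<\infty$ their norms on $\ell^p$ are summable, and the maximal operator is therefore bounded, much as in the work of Clerc and Stein on symmetric spaces \cite{CS}. This argument fails at $p=1$, and the problem is to find what replaces \eqref{eq:tree}.

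Here we solve this problem in every dimension, for spheres and for balls. The closest result in higher rank is Str\"omberg's weak type $(1,1)$ inequality for Riemannian balls in symmetric spaces of non-compact type \cite{Stromberg}. For balls in a wide class of discrete groups of exponential growth, Fujiwara and Nevo \cite{FN} obtain weak type $L(\log L)^c$, with $c=0$ for hyperbolic groups. On affine buildings, the $\ell^2$ theory of the $A_\lambda$ is due to Macdonald \cite{Macdonald} and Parkinson \cite{P2}, and Pawlak \cite{Pawlak} has recently proved a radial Kunze--Stein inequality without using a group. We know of no earlier sharp inequality at $p=1$ on an irreducible building of dimension at least two.

\subsection{Main theorem}\label{subsec:thm}
Throughout, $X$ is a finite product of irreducible affine buildings, each thick, locally finite and regular. Regularity means that the number of chambers on a panel depends only on its type. Let $r$ be the dimension of $X$, let $\Phi$ be its root system, and let $P^+$ be the set of dominant coweights in the model apartment $\fa\simeq\mathbb{R}^r$. All functions are defined on the set $V$ of good vertices. Two such vertices have a vector distance $\sigma(y,x)\in P^+$ (see Section~\ref{subsec:distance}). Put
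\[
A_\lambda f(x)=\frac{1}{N_\lambda}\sum_{y:\ \sigma(y,x)=\lambda}f(y),
\qquad
M_\Lambda f=\sup_{\lambda\in\Lambda}A_\lambda|f|\quad(\emptyset\neq\Lambda\subset P^+),
\]
where $N_\lambda$ is the number of terms in the sum. For $s\geq0$ write $\Psi_s(u)=u(1+\log^+u)^s$.

\begin{thm}\label{thm:main}
For any such $\Lambda$ and any $s\geq 0$, the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item There is a constant $K$ such that, for all $u\geq1$,
\[
\#\{\lambda\in\Lambda: u\leq N_\lambda<2u\}\leq K(1+\log u)^s.
\]
\item There is a constant $C$ such that, for all $f$ and all $t>0$,
\[
\#\{x\in V: M_\Lambda f(x)>t\}\leq C\sum_{x\in V}\Psi_s\big(|f(x)|/t\big).
\]
\end{enumerate}
If $\Phi$ is reduced, or if $s=0$, one may take $C=C(\Phi,s)K$, whatever the thickness of $X$.
\end{thm}

\begin{cor}\label{cor:full}
The full maximal operator $M_{P^+}$ satisfies {\upshape(b)} with $s=r-1$. If it satisfies {\upshape(b)} with $\Psi_s$ replaced by a function $\Psi\geq0$ with $\Psi(0)=0$, then $\Psi(u)\geq c\,\Psi_{r-1}(u)$ for some $c>0$ and all large $u$.
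\end{cor}

\begin{rem}
Thus $M_{P^+}$ is of weak type $(1,1)$ only when $X$ is a tree, whereas the maximal operator along the multiples of a fixed coweight always is. For a product of trees, the upper bound in the corollary also follows from \eqref{eq:tree} by iteration \cite{Fava}. On an irreducible building the $A_\lambda$ do not factor in this way.
\end{rem}

For balls, no logarithm is needed. Given a norm $\|\cdot\|$ on $\fa$, let $B(x,\rho)=\{y\in V:\|\sigma(y,x)\|\leq\rho\}$.

\begin{thm}\label{thm:balls}
For every norm on $\fa$ there is a constant $C$, depending on $X$ and the norm, such that for all $f$ and all $t>0$,
\[
\#\Big\{x\in V:\sup_{\rho\geq0}\frac{1}{\#B(x,\rho)}\sum_{y\in B(x,\rho)}|f(y)|>t\Big\}\leq\frac{C}{t}\sum_{x\in V}|f(x)|.
\]
\end{thm}

\begin{rem}
The Euclidean norm gives the $\mathrm{CAT}(0)$ metric, and hence the counterpart of Str\"omberg's theorem. In type $\widetilde A_r$ every vertex is good, and the norm $\max_{\alpha\in\Phi}\langle\cdot,\alpha\rangle$ gives the graph metric. The Hardy--Littlewood inequality therefore holds for the natural word metric on each of the $\widetilde A_2$ groups of \cite{CMSZ}, including those whose building is exotic.
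\end{rem}

\subsection{Strategy of proof}
Fix a chamber at infinity $\omega$, and say that $y$ \emph{precedes} $x$ if $x$ lies in the sector from $y$ to $\omega$. Let $A_\lambda^\omega f(x)$ be the part of $A_\lambda f(x)$ which comes from vertices preceding $x$. The proof rests on two properties of these partial averages.
\begin{itemize}
\item The vertices counted by $A^\omega_\lambda f(x)$ lie on a single horosphere. After summing $f$ over horospheres, $A^\omega_\lambda$ is therefore dominated by a translation of the coweight lattice.
\item For a definite proportion of the $\omega$, the partial average is a definite proportion of the full average. This remains true if one also requires a fixed origin to precede $x$.
\end{itemize}
The condition on the origin is what allows us to count vertices by integrating over $\omega$. Reducing a positive radial operator to a flat is an idea found in the work of Herz \cite{Herz} and Str\"omberg \cite{Stromberg}. The second property makes this reduction possible for level sets, with no error terms.

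Section~\ref{sec:buildings} collects the known facts that we use. Section~\ref{sec:partial} proves the two properties and deduces a transference inequality. The resulting problems on the lattice are solved in Section~\ref{sec:proof} for spheres and in Section~\ref{sec:balls} for balls.

\section{Affine buildings}\label{sec:buildings}
Our conventions are those of Parkinson \cite{P1,P2}, and $X$ carries its complete system of apartments. The facts in Sections~\ref{subsec:distance} and~\ref{subsec:boundary} are proved in those papers for irreducible buildings, and pass to products factor by factor.

\subsection{Vector distance}\label{subsec:distance}
The root system $\Phi$ may be non-reduced. Let $W_0$ be its Weyl group, $w_0$ the longest element, $n_0$ the length of $w_0$, and $P\subset\fa$ the coweight lattice. A panel of type $i$ lies in $q_i+1\geq3$ chambers. For a reduced word $w=s_{i_1}\cdots s_{i_n}$ put $q_w=q_{i_1}\cdots q_{i_n}$, and for $Y\subset W_0$ put $Y(q^{-1})=\sum_{w\in Y}q_w^{-1}$.

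A vertex of $X$ is \emph{good} if it has the type of a point of $P$; good vertices are special. One writes $\sigma(x,y)=\lambda\in P^+$ if a type-rotating isomorphism from an apartment onto $\fa$ sends $x$ to $0$ and $y$ to $\lambda$. For each $x\in V$, both $\{y:\sigma(x,y)=\lambda\}$ and $\{y:\sigma(y,x)=\lambda\}$ have cardinality
\[
N_\lambda=\frac{W_0(q^{-1})}{W_{0,\lambda}(q^{-1})}\,\chi(\lambda).
\]
Here $W_{0,\lambda}$ is the stabilizer of $\lambda$, and $\chi\colon P\to\mathbb{R}_{>0}$ is the character whose value at a dominant $\lambda$ is $q_{t_\lambda}$, where $t_\lambda$ is the translation by $\lambda$. In particular $\chi\geq2$ on each fundamental coweight, and
\begin{equation}\label{eq:N}
\chi(\lambda)\leq N_\lambda\leq|W_0|\,\chi(\lambda)\qquad(\lambda\in P^+).
\end{equation}
For $E\subset P$ and $g\colon P\to[0,\infty)$ we write $g(E)=\sum_{\eta\in E}g(\eta)$. This applies in particular to $g=\chi$.

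\subsection{Sectors and harmonic measures}\label{subsec:boundary}
Let $\Omega$ be the compact space of chambers at infinity. For $x\in V$ and $\omega\in\Omega$, let $Q_x(\omega)$ be the closed sector based at $x$ which represents $\omega$. It contains exactly one good vertex $y$ with $\sigma(x,y)=\lambda$, for each $\lambda\in P^+$. Thus, for fixed $x$ and $\lambda$, the open and closed sets
\[
\Omega_x(y)=\{\omega: y\in Q_x(\omega)\},\qquad\sigma(x,y)=\lambda,
\]
partition $\Omega$. There is a unique Borel probability measure $m_x$ on $\Omega$ with $m_x(\Omega_x(y))=1/N_{\sigma(x,y)}$ for all $y$.

If $z\in V$ lies in both $Q_x(\omega)$ and $Q_y(\omega)$, the coweight
\[
h(x,y;\omega)=\sigma(x,z)-\sigma(y,z)
\]
does not depend on $z$. It is locally constant in $\omega$, it equals $\sigma(x,y)$ on $\Omega_x(y)$, and for all $x,y,z\in V$ it satisfies \cite[\S3]{P2}
\begin{equation}\label{eq:cocycle}
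h(x,y;\omega)+h(y,z;\omega)=h(x,z;\omega),
\qquad
\frac{dm_y}{dm_x}(\omega)=\chi\big(h(x,y;\omega)\big).
\end{equation}

\subsection{Residues}\label{subsec:residues}
The chambers containing $x\in V$ form a finite thick building $\Delta_x$ of type $W_0$. A sector based at $x$ contains exactly one of them, its \emph{germ}. We use two standard facts.
\begin{itemize}
\item Two sectors based at $x$ whose germs are opposite in $\Delta_x$ lie in a common apartment, in which they are opposite cones \cite[Prop.~1.12]{Parreau}.
\item If $\omega$ has law $m_x$, the germ of $Q_x(\omega)$ is uniformly distributed on $\Delta_x$.
\end{itemize}
To see the second, fix a strictly dominant $\lambda$. If $\sigma(x,y)=\lambda$ and $\omega\in\Omega_x(y)$, the germ is the projection of $y$ to $\Delta_x$. The $y$ which project to a given chamber $c$ correspond bijectively to the chambers at a certain Weyl distance $w$ from $c$. There are $q_w$ of them, whatever $c$ is.

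\subsection{Norms on $\ell^2$}
The following weak form of a well-known estimate will suffice.

\begin{lem}\label{lem:l2}
There is a constant $C_0$ such that $\|A_\lambda\|_{\ell^2\to\ell^2}\leq C_0\,\chi(\lambda)^{-1/4}$ for all $\lambda\in P^+$. If $\Phi$ is reduced, $C_0$ depends only on $\Phi$.
\end{lem}

\begin{proof}
Our $A_\lambda$ is the adjoint of the operator so denoted in \cite{P2}. By \cite[Thm.~6.3]{P2}, its norm is $P_\lambda(1)$, where
\[
P_\lambda(u)=\frac{\chi(\lambda)^{-1/2}}{W_0(q^{-1})}\sum_{w\in W_0}c(wu)\,(wu)^{\lambda},\qquad u\in\mathrm{Hom}(P,\mathbb{C}^\times),
\]
is Macdonald's spherical function, a Laurent polynomial in $u$. The function $c$ is a product over the positive roots of factors $(1-a_\alpha u^{-\alpha^\vee})/(1-b_\alpha u^{-\alpha^\vee})$, where $a_\alpha,b_\alpha>0$ do not depend on $\lambda$. If $\Phi$ is reduced, then $a_\alpha<1$ and $b_\alpha=1$.

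Fix a regular $z_0\in\fa$ and define $u_\zeta$ by $u_\zeta^\lambda=e^{\zeta\langle z_0,\lambda\rangle}$ for $\zeta\in\mathbb{C}$. On a sufficiently small circle $|\zeta|=\varepsilon$, no denominator of $c(wu_\zeta)$ vanishes. Since $\chi\geq 2$ on the fundamental coweights, we may also arrange that $|(wu_\zeta)^\lambda|\leq\chi(\lambda)^{1/4}$ there for all $\lambda\in P^+$. The maximum principle for $\zeta\mapsto P_\lambda(u_\zeta)$ gives the bound. For reduced $\Phi$, both $\varepsilon$ and the bound on $c$ can be chosen in terms of $\Phi$ alone.
\end{proof}

\section{Spherical averages and partial averages}\label{sec:partial}
Fix an origin $o\in V$, and put $\kappa=2^{-n_0}/|W_0|$.

\subsection{Common opposites}
In a thick spherical building any two chambers have a common opposite. The next lemma uses a counting version of this classical fact.

\begin{lem}\label{lem:opposite}
For all $x,y\in V$ one has $m_x\big(\Omega_o(x)\cap\Omega_y(x)\big)\geq\kappa$.
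\end{lem}

\begin{proof}
Choose sectors based at $x$ which contain $o$ and $y$, and let $c$ and $c'$ be their germs. Suppose that the germ of $Q_x(\omega)$ is opposite to $c'$. In a suitable apartment one then has $Q_x(\omega)=x+D$ and $y\in x-D$ for a closed Weyl cone $D$. Hence $x\in y+D=Q_y(\omega)$, that is, $\omega\in\Omega_y(x)$. The same applies to $c$ and $o$. By Section~\ref{subsec:residues}, it is enough to show that a proportion at least $\kappa$ of the chambers of $\Delta_x$ are opposite to both $c$ and $c'$.

Let $\delta$ be the Weyl distance on $\Delta_x$, and choose a reduced word $w_0=s_{i_1}\cdots s_{i_{n_0}}$. Construct a gallery $c'=e_0,e_1,\dots,e_{n_0}$ by taking $e_j$ in the $i_j$-panel of $e_{j-1}$, different from $e_{j-1}$ and from the projection of $c$ to that panel. At step $j$ there are at least $q_{i_j}-1\geq q_{i_j}/2$ choices. As the word is reduced, $\delta(c',e_{n_0})=w_0$, and different galleries have different ends.

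Since $e_j$ is not the projection of $c$, the element $\delta(c,e_j)$ is the longer of $\delta(c,e_{j-1})$ and $\delta(c,e_{j-1})s_{i_j}$. By induction and the lifting property of the Bruhat order, $\delta(c,e_j)\geq s_{i_1}\cdots s_{i_j}$. Hence $\delta(c,e_{n_0})=w_0$ as well. We have found at least $2^{-n_0}q_{w_0}$ common opposites, among $\sum_{w\in W_0}q_w\leq|W_0|q_{w_0}$ chambers.
\end{proof}

\subsection{Partial averages}
Let $f\geq0$ be a finitely supported function on $V$, and let $\omega\in\Omega$. For $\lambda\in P^+$ and $\mu\in P$, define the partial average and the weighted horospherical sum by
\[
A^\omega_\lambda f(x)=\frac1{N_\lambda}\sum_{\substack{y:\ \sigma(y,x)=\lambda\\ \omega\in\Omega_y(x)}}f(y),
\qquad
\cR_\omega f(\mu)=\chi(\mu)\sum_{y:\ h(o,y;\omega)=\mu}f(y).
\]
Clearly $0\leq A_\lambda^\omega f\leq A_\lambda f$.

\begin{lem}\label{lem:partial}
Let $x\in V$ and $\eta=\sigma(o,x)$. Then:
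\begin{enumerate}[\upshape(i)]
\item $\int_{\Omega_o(x)}A^\omega_\lambda f(x)\,dm_x(\omega)\geq\kappa\,A_\lambda f(x)$;
\item $\chi(\eta)\,A^\omega_\lambda f(x)\leq\cR_\omega f(\eta-\lambda)$ for every $\omega\in\Omega_o(x)$;
\item $\int_\Omega\sum_{\mu\in P}\cR_\omega f(\mu)\,dm_o(\omega)=\sum_{y\in V}f(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), apply Lemma~\ref{lem:opposite} to each $y$ with $\sigma(y,x)=\lambda$. In (ii), every $y$ which is counted satisfies
\[
h(o,y;\omega)=h(o,x;\omega)-h(y,x;\omega)=\eta-\lambda,
\]
and $\chi(\eta)/N_\lambda\leq\chi(\eta-\lambda)$ by \eqref{eq:N}. The left side of (iii) is
\[
\sum_y f(y)\int_\Omega\chi\big(h(o,y;\omega)\big)\,dm_o(\omega),
\]
and each integral equals $m_y(\Omega)=1$ by \eqref{eq:cocycle}.
\end{proof}

\subsection{Transference to the coweight lattice}
For a finitely supported $k\colon P^+\to[0,\infty)$ and a function $g$ on $P$, put
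\[
A_k=\sum_\lambda k(\lambda)A_\lambda,\qquad (k*g)(\eta)=\sum_\lambda k(\lambda)g(\eta-\lambda).
\]

\begin{prop}\label{prop:transfer}
Let $(k_i)_{i\in I}$ be any family of such kernels, and let $(f_i)_{i\in I}$ be non-negative functions supported in a common finite subset of $V$. For $t>0$ and $\omega\in\Omega$, let
\[
E_\omega=\big\{\eta\in P:(k_i*\cR_\omega f_i)(\eta)>\tfrac12\kappa t\,\chi(\eta)\ \text{ for some } i\big\}.
\]
Then
\[
\#\Big\{x\in V:\sup_i A_{k_i}f_i(x)>t\Big\}\leq\frac2\kappa\int_\Omega\chi(E_\omega)\,dm_o(\omega).
\]
\end{prop}

\begin{proof}
The set $E_\omega$ is a locally constant function of $\omega$, so there is no issue of measurability. Suppose that $a=A_{k_i}f_i(x)>t$, and let $\eta=\sigma(o,x)$. On $\Omega_o(x)$ consider
\[
Z(\omega)=\sum_\lambda k_i(\lambda)A^\omega_\lambda f_i(x).
\]
We have $0\leq Z\leq a$, and $\int Z\,dm_x\geq\kappa a$ by Lemma~\ref{lem:partial}(i). Therefore $Z\geq\kappa a/2$ on a subset of $\Omega_o(x)$ of $m_x$-measure at least $\kappa/2$. For $\omega$ in this subset, Lemma~\ref{lem:partial}(ii) shows that $\eta\in E_\omega$. Since $dm_x=\chi(\eta)\,dm_o$ on $\Omega_o(x)$, we obtain
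\[
\kappa/2\leq\chi(\eta)\,m_o\{\omega\in\Omega_o(x):\eta\in E_\omega\}.
\]
For fixed $\eta$ the sets $\Omega_o(x)$ are disjoint. Summing over the relevant $x$ with $\sigma(o,x)=\eta$, and then over $\eta\in P^+$, proves the proposition.
\end{proof}

\section{The main theorem}\label{sec:proof}

\subsection{Necessity of the counting condition}
Let $f$ equal $u>0$ at $o$ and vanish elsewhere. Then $A_\lambda f(x)=u/N_\lambda$ if $\sigma(o,x)=\lambda$, and $A_\lambda f(x)=0$ otherwise. Hence
\begin{equation}\label{eq:dirac}
\#\{x:M_\Lambda f(x)>1\}=\sum_{\lambda\in\Lambda,\ N_\lambda<u}N_\lambda.
\end{equation}
If (b) holds, then \eqref{eq:dirac} with $2u$ in place of $u$ gives
\[
u\cdot\#\{\lambda\in\Lambda:u\leq N_\lambda<2u\}\leq C\,\Psi_s(2u),
\]
and (a) follows.

\subsection{The maximal inequality}
Assume (a). The constants $C_1,C_2$ below depend only on $\Phi$ and $s$. Splitting the values of $N_\lambda$ dyadically and using \eqref{eq:N}, we find that for $u\geq1$,
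\begin{equation}\label{eq:sums}
\sum_{\lambda\in\Lambda,\ \chi(\lambda)\leq u}\chi(\lambda)\leq C_1K\,u(1+\log u)^s,
\qquad
\sum_{\lambda\in\Lambda}\chi(\lambda)^{-1/4}\leq C_1K.
\end{equation}
By scaling and monotone convergence, it suffices to prove (b) when $t=1$ and $f\geq0$ has finite support. If $s>0$, let $f_\lambda$ equal $f$ where $f>\chi(\lambda)^{1/4}$, and zero elsewhere. If $s=0$, let $f_\lambda=f$. In both cases
\begin{equation}\label{eq:trunc}
\big(1+\log\chi(\lambda)\big)^s f_\lambda\leq4^s\,\Psi_s(f).
\end{equation}

\begin{lem}\label{lem:large}
One has
\[
\#\Big\{x:\sup_{\lambda\in\Lambda}A_\lambda f_\lambda(x)>\tfrac12\Big\}\leq C_2K\sum_y\Psi_s(f(y)).
\]
\end{lem}

\begin{proof}
Apply Proposition~\ref{prop:transfer} with $I=\Lambda$, with $k_\lambda$ the indicator function of $\{\lambda\}$, and with $t=1/2$. Fix $\omega$. Then $E_\omega=\bigcup_{\mu\in P}(\mu+\Lambda_\mu)$, where
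\[
\Lambda_\mu=\big\{\lambda\in\Lambda:\cR_\omega f_\lambda(\mu)>\tfrac14\kappa\,\chi(\mu)\chi(\lambda)\big\}.
\]
Each $\Lambda_\mu$ is finite, because $f_\lambda\leq f$. If it is non-empty, choose $\lambda_*\in\Lambda_\mu$ with $u=\chi(\lambda_*)$ maximal. Using in turn \eqref{eq:sums}, the fact that $\lambda_*\in\Lambda_\mu$, and \eqref{eq:trunc}, we get
\begin{align*}
\chi(\mu+\Lambda_\mu)&\leq C_1K\,\chi(\mu)\,u\,(1+\log u)^s\\
&\leq4\kappa^{-1}C_1K\,(1+\log u)^s\,\cR_\omega f_{\lambda_*}(\mu)\\
&\leq4^{s+1}\kappa^{-1}C_1K\,\cR_\omega\big(\Psi_s(f)\big)(\mu).
\end{align*}
Now sum over $\mu$, integrate over $\omega$, and apply Lemma~\ref{lem:partial}(iii) to $\Psi_s(f)$.
\end{proof}

For $s=0$ this already proves (b). For $s>0$, put $f'_\lambda=f-f_\lambda$, so that $\|f'_\lambda\|_2^2\leq\chi(\lambda)^{1/4}\|f\|_1$. Chebyshev's inequality, Lemma~\ref{lem:l2} and \eqref{eq:sums} give
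\[
\sum_{\lambda\in\Lambda}\#\{x:A_\lambda f'_\lambda(x)>\tfrac12\}
\leq4C_0^2\sum_{\lambda\in\Lambda}\chi(\lambda)^{-1/4}\|f\|_1
\leq4C_0^2C_1K\,\|f\|_1.
\]
If $M_\Lambda f(x)>1$, then for some $\lambda\in\Lambda$ either $A_\lambda f_\lambda(x)$ or $A_\lambda f'_\lambda(x)$ exceeds $1/2$. Since $f\leq\Psi_s(f)$, condition (b) holds with $C=(C_2+4C_0^2C_1)K$. The constant $C_0$ is absent when $s=0$, and depends only on $\Phi$ when $\Phi$ is reduced. This proves Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:full}]
Let $\lambda_1,\dots,\lambda_r$ be the coordinates of $\lambda\in P^+$ in the basis of fundamental coweights. If $u\leq N_\lambda<2u$, then $u/|W_0|\leq\chi(\lambda)<2u$. Thus each coordinate is at most $\log_2(2u)$. Once $\lambda_2,\dots,\lambda_r$ are given, there are at most $2+\log_2|W_0|$ possibilities for $\lambda_1$. So $P^+$ satisfies (a) with $s=r-1$ and with $K$ depending only on $\Phi$.

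Conversely, for large $u$ there are at least $c(\log u)^{r-1}$ dominant coweights with $\lambda_1=0$ and $\chi(\lambda)<u/|W_0|$. In each of them, increase $\lambda_1$ as far as this inequality allows. The resulting coweights are distinct and satisfy $c'u\leq N_\lambda<u$, where $c,c'>0$ depend only on $X$. The lower bound on $\Psi$ now follows from \eqref{eq:dirac}.
\end{proof}

\section{Averages over balls}\label{sec:balls}
In this section the positive constants $c,C$ depend on $X$ and the norm, and may change from line to line. Let $\cC$ be the intersection of the unit ball of $\|\cdot\|$ with the closed dominant chamber. It is a compact convex set with non-empty interior. Extend $\log\chi$ to a linear form $L$ on $\fa$; it is positive on $\cC\setminus\{0\}$. After rescaling the norm, the maximum of $L$ on $\cC$ is $1$. Fix $v\in\cC$ with $L(v)=1$.

The average over $B(x,\rho)$ is $A_{k_\rho}$, where
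\[
k_\rho(\lambda)=\frac{N_\lambda}{b(\rho)}\quad(\lambda\in P\cap\rho\,\cC),
\qquad
b(\rho)=\sum_{\lambda\in P\cap\rho\,\cC}N_\lambda,
\]
and $k_\rho$ vanishes elsewhere. Most of the mass of $k_\rho$ lies where $L$ is nearly maximal. To describe this cap, let $U$ be the closed Euclidean unit ball of $\fa$, and put
\[
D_\rho=\{z\in\rho(\cC-v):L(z)\geq-1\},\qquad U_\rho=D_\rho-D_\rho+U.
\]
The set $U_\rho$ is convex and symmetric, and contains $D_\rho$ and $U$. Since $\cC-v$ is convex and contains $0$, we have
\begin{equation}\label{eq:nested}
U_\rho\subset U_{\rho'}\quad(0\leq\rho\leq\rho'),\qquad U_{2\rho}\subset2U_\rho.
\end{equation}
Let $F$ be a bounded fundamental domain for $P$. As $F\subset CU\subset CU_\rho$, comparison of volumes gives
\begin{equation}\label{eq:count}
\#\big(P\cap(z+aU_\rho)\big)\leq Ca^r\vol(U_\rho)\qquad(z\in\fa,\ a\geq1).
\end{equation}

\begin{lem}\label{lem:volume}
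For all $\rho\geq0$ one has $b(\rho)\geq c\,e^{\rho}\vol(U_\rho)$.
\end{lem}

\begin{proof}
Choose $a>0$ and $z_0\in\fa$ with $z_0+U-F\subset a\,\cC$. Suppose that $\lambda\in P$ and that $\lambda+F$ meets $\rho v+D_\rho+z_0+U$. Then $\lambda\in(\rho v+D_\rho)+a\,\cC$, so $\lambda\in(\rho+a)\cC$ and $L(\lambda)\geq\rho-1$. There are at least $\vol(D_\rho+U)/\vol(F)$ such $\lambda$.

The Rogers--Shephard inequality \cite{RS} states that $\vol(Y-Y)\leq\binom{2r}{r}\vol(Y)$ for a convex body $Y$. Applying it to $Y=D_\rho+U$ and using \eqref{eq:N}, we get $b(\rho+a)\geq c\,e^\rho\vol(U_\rho)$. By \eqref{eq:nested}, this proves the lemma for radii at least $2a$. For smaller radii, $e^\rho\vol(U_\rho)$ is bounded and $b(\rho)\geq1$.
\end{proof}

\begin{prop}\label{prop:flat}
Let $g\geq0$ be a finitely supported function on $P$, let $t>0$, and let
\[
E=\{\eta\in P:(k_\rho*g)(\eta)>t\chi(\eta)\ \text{ for some }\rho\geq0\}.
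\]
Then $\chi(E)\leq C\,g(P)/t$.
\end{prop}

\begin{proof}
Partition $P\cap\rho\,\cC$ into the slabs
\[
S_{\rho,j}=\{\lambda\in P\cap\rho\,\cC:-j<L(\lambda)-\rho\leq-j+1\},\qquad j\geq1.
\]
If $\lambda\in S_{\rho,j}$, then $(\lambda-\rho v)/j\in D_\rho$ by convexity, so that $\lambda-\rho v\in jU_\rho$. Moreover $k_\rho(\lambda)\leq Ce^{-j}/\vol(U_\rho)$, by \eqref{eq:N} and Lemma~\ref{lem:volume}. Since $\sum_j e^{-j/2}$ converges, each $\eta\in E$ satisfies
\begin{equation}\label{eq:heavy}
g(\eta-S_{\rho,j})>c\,t\,e^{j/2}\,\chi(\eta)\vol(U_\rho)
\end{equation}
for some $\rho$ and $j$. Let $E_j$ be the set of $\eta$ for which this holds with a given $j$. It suffices to show that every finite subset $E'$ of $E_j$ satisfies
\begin{equation}\label{eq:goal}
\chi(E')\leq Cj^re^{-j/2}g(P)/t.
\end{equation}

For $\eta\in E'$, choose $\rho=\rho(\eta)$ as in \eqref{eq:heavy} and put $F_\eta=\eta-S_{\rho,j}$. We make a Vitali selection. Run through $E'$ in order of decreasing $\rho(\eta)$, and retain $\eta$ if $F_\eta$ is disjoint from the sets already retained. Then each $\eta\in E'$ can be assigned to a retained $\eta'$ such that $F_\eta\cap F_{\eta'}\neq\emptyset$ and $\rho'=\rho(\eta')\geq\rho$.

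For such a pair there are $\lambda\in S_{\rho,j}$ and $\lambda'\in S_{\rho',j}$ with $\eta-\lambda=\eta'-\lambda'$. Thus
\[
\eta=\eta'-(\rho'-\rho)v+z,\qquad z=(\lambda-\rho v)-(\lambda'-\rho'v).
\]
Here $z\in2jU_{\rho'}$ by \eqref{eq:nested}, and $|L(z)|<1$ because the two slabs have the same index. Let $n=\lfloor\rho'-\rho\rfloor$, and let $|v|$ be the Euclidean length of $v$. Then
\[
\eta\in\eta'-nv+(2j+|v|)U_{\rho'},\qquad\chi(\eta)\leq e^{1-n}\chi(\eta').
\]
By \eqref{eq:count} and \eqref{eq:heavy}, the sum of $\chi(\eta)$ over all $\eta$ assigned to $\eta'$ is at most
\[
Cj^r\vol(U_{\rho'})\,\chi(\eta')\sum_{n\geq0}e^{1-n}\leq Cj^re^{-j/2}\,g(F_{\eta'})/t.
\]
The retained sets $F_{\eta'}$ are disjoint, so summing over $\eta'$ gives \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balls}]
We may assume that $f\geq0$ has finite support. Apply Proposition~\ref{prop:transfer} to the kernels $k_\rho$, with $f_\rho=f$ for all $\rho$. Proposition~\ref{prop:flat} bounds $\chi(E_\omega)$ by $Ct^{-1}\sum_\mu\cR_\omega f(\mu)$. By Lemma~\ref{lem:partial}(iii), the integral of this over $\Omega$ is $Ct^{-1}\sum_yf(y)$.
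\end{proof}

\begin{thebibliography}{CMSZ93}

\bibitem[CMSZ93]{CMSZ}
D.~I. Cartwright, A.~M. Mantero, T.~Steger and A.~Zappa, \emph{Groups acting simply transitively on the vertices of a building of type $\widetilde A_2$, I}, Geom. Dedicata \textbf{47} (1993), 143--166.

\bibitem[CS74]{CS}
J.-L. Clerc and E.~M. Stein, \emph{$L^p$-multipliers for noncompact symmetric spaces}, Proc. Nat. Acad. Sci. U.S.A. \textbf{71} (1974), 3911--3912.

\bibitem[CMS10]{CMS}
M.~Cowling, S.~Meda and A.~G. Setti, \emph{A weak type $(1,1)$ estimate for a maximal operator on a group of isometries of a homogeneous tree}, Colloq. Math. \textbf{118} (2010), 223--232.

\bibitem[Fav72]{Fava}
N.~A. Fava, \emph{Weak type inequalities for product operators}, Studia Math. \textbf{42} (1972), 271--288.

\bibitem[FN25]{FN}
K.~Fujiwara and A.~Nevo, \emph{Hardy--Littlewood maximal operator on spaces of exponential volume growth}, preprint (2025).

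\bibitem[Her70]{Herz}
C.~Herz, \emph{Sur le ph\'enom\`ene de Kunze--Stein}, C. R. Acad. Sci. Paris S\'er. A \textbf{271} (1970), 491--493.

\bibitem[Mac71]{Macdonald}
I.~G. Macdonald, \emph{Spherical functions on a group of $p$-adic type}, Publ. Ramanujan Inst. 2, Madras, 1971.

\bibitem[NT10]{NT}
A.~Naor and T.~Tao, \emph{Random martingales and localization of maximal inequalities}, J. Funct. Anal. \textbf{259} (2010), 731--779.

\bibitem[Par06a]{P1}
J.~Parkinson, \emph{Buildings and Hecke algebras}, J. Algebra \textbf{297} (2006), 1--49.

\bibitem[Par06b]{P2}
J.~Parkinson, \emph{Spherical harmonic analysis on affine buildings}, Math. Z. \textbf{253} (2006), 571--606.

\bibitem[Parr00]{Parreau}
A.~Parreau, \emph{Immeubles affines: construction par les normes et \'etude des isom\'etries}, Contemp. Math. \textbf{262} (2000), 263--302.

\bibitem[Paw26]{Pawlak}
\L.~Pawlak, \emph{Group-free radial Kunze--Stein phenomenon on affine buildings}, arXiv:2611.07889 (2026).

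\bibitem[RT91]{RT}
R.~Rochberg and M.~Taibleson, \emph{Factorization of the Green's operator and weak-type estimates for a random walk on a tree}, Publ. Mat. \textbf{35} (1991), 187--207.

\bibitem[RS57]{RS}
C.~A. Rogers and G.~C. Shephard, \emph{The difference body of a convex body}, Arch. Math. \textbf{8} (1957), 220--233.

\bibitem[Str81]{Stromberg}
J.-O. Str\"omberg, \emph{Weak type $L^1$ estimates for maximal functions on non-compact symmetric spaces}, Ann. of Math. (2) \textbf{114} (1981), 115--126.

\end{thebibliography}

\end{document}
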